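\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\defproblem}[3]{\vspace{1mm}\noindent\fbox{\begin{minipage}{0.97\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\vspace{1mm}}
\newcommand{\nmc}{{\sc Node Multicut}\xspace}
\newcommand{\emc}{{\sc Edge Multicut}\xspace}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{branch}{Branching rule}
\newtheorem*{reduction}{Reduction rule}

\begin{document}
\title{On Multicut approximated in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized algorithm that, for every $\varepsilon>0$ and every \nmc instance with a solution of size $k$, finds a solution of size at most $(1+\varepsilon)k$ in $O^*((2/\varepsilon)^{O(k)})$ time. The best ratio previously known in single-exponential time was $2$. For $\varepsilon<1/k$ the algorithm is exact and matches the best known $O^*(k^{O(k)})$ bound. It branches above a half-integral relaxation and does not use shadow removal. We also show that \emc parameterized above its own LP-relaxation is NP-hard when the parameter is zero.
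\end{abstract}

\section{Introduction}

A \emph{multicut} is a set of vertices whose removal disconnects each of a given list of pairs. Finding a small one is among the most general separation problems in undirected graphs, and it contains {\sc Node Multiway Cut} as a special case.

\defproblem{\nmc}{A graph $G=(V,E)$, a set $\cT$ of pairs of distinct vertices, and an integer $k$.}{Is there a set $X\subseteq V$ of size at most $k$ that meets every path joining a pair of $\cT$?}

In polynomial time the problem can be approximated within $O(\log|\cT|)$ \cite{gvy}, and the Unique Games Conjecture rules out every constant ratio \cite{ckkrs}. Its fixed-parameter tractability was a prominent open question until the work of Marx and Razgon \cite{mr} and of Bousquet, Daligault and Thomass\'e \cite{bdt}.

For {\sc Node Multiway Cut} much more is known. Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk \cite{cppw} solved it in $O^*(2^k)$ time\footnote{The $O^*$ notation hides factors polynomial in the input size.} by branching above a half-integral LP-relaxation. They asked whether linear programming can do similar work for other separation problems. They also showed that the direct approach fails for \nmc, which is NP-hard even if $k$ equals the value of its natural relaxation.

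No single-exponential algorithm for \nmc is known, and two lines of work approach this goal. The first improves the exact running time. The $O^*(2^{O(k^3)})$ bound of \cite{mr} was lowered to $O^*(k^{O(k^2)})$ using results of Chitnis et al.\ \cite{cchm}, and recently to $O^*(k^{O(k)})$ by Chu et al.\ \cite{chu}. All three algorithms rely on \emph{shadow removal}, for which no single-exponential procedure is known. The second line gives up exactness. Marx and Razgon \cite{mr09} found a $2$-approximation in $O^*(k^{O(k)})$ time, and Lokshtanov et al.\ \cite{lmrsz} achieved the same ratio in $O^*(2^{O(k)})$ time.

\paragraph{Our results}
We show that single-exponential time suffices for every ratio above $1$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a \nmc instance $(G,\cT,k)$ and an integer $d$ with $1\le d\le k$, and runs in $O^*((2k/d)^{O(k)})$ time. If there is a multicut of size at most $k$, then with probability at least $1/2$ it returns a multicut of size at most $k+d-1$.
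\end{theorem}

For $0<\varepsilon<1$, taking $d=\lfloor\varepsilon k\rfloor+1$ gives a $(1+\varepsilon)$-approximation in $O^*((2/\varepsilon)^{O(k)})$ time. Taking $d=1$ gives an exact algorithm in $O^*(k^{O(k)})$ time. Thus, allowing randomization, one algorithm improves the ratio of \cite{lmrsz} and recovers the bound of \cite{chu}. In particular, instances whose optimum is $O(\log|V|)$ have a randomized polynomial-time approximation scheme. The same results hold for \emc and for undeletable terminals. We do not obtain an \emph{exact} single-exponential algorithm; Section~\ref{sec:concl} describes the remaining obstacle.

The proof has two parts. In Section~\ref{sec:alg} we treat \emph{bipedal} instances, a notion due to Marx and Razgon \cite{mr}. We encode them by a 2-CNF formula that charges each deleted vertex twice. The encoding resembles that of Kim et al.\ \cite{kmpsw}. Branching above its relaxation in the manner of \cite{cppw} yields either a cheap solution or a large flow. Our main new observation is that a large flow must contain paths that barely meet the optimum solution. Such paths let us remove the second charge from solution vertices, and this replaces shadow removal.

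In Section~\ref{sec:bipedal} we reduce the general problem to bipedal instances with overhead $2^{O(k)}$, where the reduction of \cite{chu} takes $k^{O(k)}$. We use iterative compression \cite{rsv} and branching on a furthest minimum cut \cite{cll}.

Finally, it was asked in \cite{cppw} whether \emc above its LP-relaxation is as hard as the node variant. In Section~\ref{sec:hard} we show that it is, even on trees.

\paragraph{Notation}
Input graphs are undirected. For a vertex set $S$, we write $G-S$ for the graph obtained by removing $S$. The \emph{interior} of a path is the set of its vertices other than the two ends. We freely use the max-flow min-cut theorem, and the fact that the source sides of minimum cuts are closed under union and intersection. The minimum cut with the largest source side is called \emph{furthest}.

\section{Algorithm for bipedal instances}\label{sec:alg}

\begin{definition}
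A \emph{bipedal instance} consists of $G$, $\cT$ and an independent set $W$ of \emph{roots}, such that every path joining a pair of $\cT$ meets $W$, and every component of $G-W$ has at most two neighbours in $W$. A \emph{solution} is a multicut that is disjoint from $W$ and separates all roots from each other.
\end{definition}

Throughout this section $\ell\le k$ and $1\le d\le k$ are integers. We fix a solution $X$ with $|X|\le\ell$, which the algorithm does not know. For a root $c$, let $C_c$ be the component of $G-X$ containing $c$. A vertex is \emph{live} if it lies in some $C_c$, and \emph{dead} if it is neither live nor in $X$.

Components of $G-W$ with no neighbour in $W$ are irrelevant, and we remove them. The \emph{labels} of a remaining component, and of its vertices, are its neighbours in $W$. If there is only one, we use a new isolated root as the second label. So every $v\notin W$ has exactly two labels. When one is denoted by $c$, the other is denoted by $\bar c$. If $v$ is live, it lies in $C_c$ or in $C_{\bar c}$.

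\paragraph{The formula}
A \emph{node} is a pair $(v,c)$ where $c$ is a label of $v$. For each node we introduce variables $v_c^-,v_c^+$ and the \emph{soft} clause $v_c^-\to v_c^+$. The \emph{hard} clauses are:
\begin{enumerate}
\item[(H1)] $u_c^+\to v_c^-$, for adjacent $u,v\notin W$ and each of their labels $c$;
\item[(H2)] $v_c^-$ and $\neg v_{\bar c}^+$, whenever $v$ is adjacent to the root $c$;
\item[(H3)] $\neg u_c^+\vee\neg v_c^+$, for each pair $\{u,v\}\in\cT$ and each common label $c$; and $\neg v_c^+$, if $\{c,v\}\in\cT$ and $c$ is a label of $v$.
\end{enumerate}
The \emph{intended assignment} $\varphi$ makes $v_c^+$ true iff $v\in C_c$, and $v_c^-$ true iff $v\in C_c\cup X$. It satisfies the hard clauses, and violates exactly the two soft clauses of each vertex of $X$. Unless stated otherwise, ``true'' and ``false'' refer to $\varphi$.

The following operation removes one of the two charges. To \emph{glue} $v$ at $c$, delete the soft clause of $(v,c)$ and add the hard clauses
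\begin{equation}\label{eq:glue}
v_c^-\to\neg v_{\bar c}^+ \qquad\text{and}\qquad \neg v_{\bar c}^-\to v_c^+ .
\end{equation}
Each vertex is glued at most once. Checking the cases $v\in C_c$, $v\in C_{\bar c}$ and $v\in X$ shows that $\varphi$ satisfies \eqref{eq:glue} whenever $v$ is not dead. Apart from gluing, the algorithm changes the formula only by adding hard unit clauses.

\begin{lemma}\label{lem:sound}
Take any assignment satisfying the current hard clauses. The set $X'$ of vertices that have a violated soft clause is a solution.
\end{lemma}
\begin{proof}
For $v\notin X'\cup W$, both original soft clauses of $v$ hold. Indeed, if $v$ was glued at $c$, its remaining soft clause and \eqref{eq:glue} give $v_c^-\to\neg v_{\bar c}^+\to\neg v_{\bar c}^-\to v_c^+$.

Follow a path of $G-X'$ that starts at a root $c$. By (H1) and (H2), the assignment satisfies $v_c^+$ for each non-root $v$ on it, and the path cannot reach another root. A path of $G-X'$ joining a pair of $\cT$ would contain a root, and so would contradict (H3).
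\end{proof}

\paragraph{The relaxation}
We use the implication network of the formula. Its vertices are the literals, a source $\top$ and a sink $\bot=\neg\top$. A clause $a\to b$ gives the arcs $a\to b$ and $\neg b\to\neg a$, and a unit clause $b$ is read as $\top\to b$. Arcs of soft clauses have capacity $1$, and all other arcs have infinite capacity. Let $f$ be the value of a maximum flow, so that $f/2$ is a lower bound on the number of violated soft clauses.

The next lemma is the standard persistence property of this relaxation (compare \cite{cppw,ioy}).

\begin{lemma}\label{lem:branch}
If $f$ is finite, we can find in polynomial time either an assignment that satisfies the hard clauses and violates $f/2$ soft ones, or a variable $z$ such that adding either one of the hard clauses $z$ and $\neg z$ increases $f$.
\end{lemma}
\begin{proof}
Identify cuts with their source sides. For a cut $S$, the cut $S^*=\{a:\neg a\notin S\}$ has the same capacity. Call $S$ \emph{consistent} if it contains no two opposite literals. For a minimum cut $S$, the cut $S\cap S^*$ is minimum and consistent.

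Let $S$ be a consistent minimum cut, and suppose it contains neither literal of a variable $z$. If adding some $a\in\{z,\neg z\}$ does not increase $f$, there is a minimum cut $R$ with $a\in R\cap R^*$. Then $S\cup(S^*\cap R\cap R^*)$ is a consistent minimum cut containing $S\cup\{a\}$.

Repeating this, we find either the desired variable or a minimum cut that contains exactly one literal of each variable. Such a cut is an assignment, and the arcs leaving it are the two arcs of each violated clause.
\end{proof}

\begin{branch}
If $f<2(\ell+d)$, apply Lemma~\ref{lem:branch}. If it returns an assignment, output the solution given by Lemma~\ref{lem:sound} and stop. Otherwise add one of the hard clauses $z$ and $\neg z$, chosen at random.
\end{branch}

A solution found in this way has size less than $\ell+d$. The added clause is true with probability $1/2$.

\paragraph{Cells and pieces}
When the branching rule does not apply, we fix $2(\ell+d)$ simple $\top$--$\bot$ paths such that each soft arc lies on at most one of them. We call them \emph{flow paths}, and use them to find vertices that can be glued.

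For this purpose the algorithm keeps a family of \emph{cells}, initially empty. A cell is a set of vertices, and it may \emph{own} some nodes of these vertices. Each node has at most one owner, and ownership is never revoked.

The \emph{mirror} of a flow path is obtained by reversing it and negating its literals; it is again a $\top$--$\bot$ path. A \emph{run} is a maximal subpath, of a flow path or of its mirror, of the form
\[
u_c^-\to u_c^+\to v_c^-\to v_c^+\to\cdots\to w_c^-\to w_c^+ .
\]
We view it as the sequence of nodes $(u,c),(v,c),\dots,(w,c)$. Its vertices form a path in $G-W$. Each soft arc of a flow path belongs to exactly one run, either directly or in mirrored form.

Cut every run after each owned node, and call the resulting parts \emph{pieces}. Thus only the last node of a piece can be owned. The \emph{entry} of a piece is the literal that precedes it on its flow path or mirror, and its \emph{exit} is its last literal. If a piece is not the first of its run, its \emph{anchor} is the owner of the preceding node. Otherwise it has no anchor.

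Put $t=\lceil d/2\rceil$ and $p=t/(10k)$. All random choices below are independent.

\begin{reduction}
If $f\ge 2(\ell+d)$, compute the flow paths and their pieces. Then:
\begin{enumerate}
\item Choose $2t$ flow paths uniformly at random, and call the other ones \emph{kept}.
\item Declare each cell \emph{trusted} with probability $p$. Give each piece the tag \textsf{glue} with probability $p$, the tag \textsf{record} with probability $p$, and no tag otherwise. A piece is \emph{active} if it has a tag, and either has no anchor or has a trusted one.
\item For each node $(v,c)$ of each active \textsf{glue} piece, glue $v$ at $c$, provided that $v$ is not yet glued and no kept path uses an arc of the soft clause of $(v,c)$.
\item Make the vertex set of each active \textsf{record} piece a new cell. For each node $(v,c)$ of the piece, this cell takes ownership of the \emph{other} node $(v,\bar c)$, unless that node is already owned.
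\end{enumerate}
\end{reduction}

The kept paths survive the rule, so afterwards $f\ge 2(\ell+d)-2t$.

We now measure progress. A vertex of $X$ that is not glued is \emph{marked} if one of its nodes is owned, and \emph{fresh} otherwise. A vertex of $X$ \emph{advances} when it moves forward in the order fresh, marked, glued. A cell or piece is \emph{clean} if all its vertices are live. The state of the algorithm is \emph{correct} if:
\begin{enumerate}
\item[(I1)] $\varphi$ satisfies all hard clauses, and no glued vertex is dead;
\item[(I2)] there are at most as many unclean cells as non-fresh vertices in $X$;
\item[(I3)] if an unclean cell owns $(v,c)$, then $v\notin C_c$.
\end{enumerate}
The initial state is correct.

Let $Q$ be a piece with label $c$, and let $x\in X$ be a vertex of $Q$ that is not glued. We say that $Q$ is \emph{useful for $x$} if its anchor is clean or absent, and one of the following holds:
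\begin{enumerate}
\item[(a)] $Q$ has no dead vertex;
\item[(b)] $x$ is fresh and $Q$ has no vertex of $C_{\bar c}$.
\end{enumerate}
The next lemma is the core of the proof. It is the only place where the slack $d$ is needed.

\begin{lemma}\label{lem:useful}
If the state is correct and $f\ge 2(\ell+d)$, then there are $t$ distinct vertices of $X$ with useful pieces, and these pieces can be chosen distinct.
\end{lemma}
\begin{proof}
Let $q$ be the number of fresh vertices. For each marked vertex fix one owned node, and set aside the flow paths that use the soft clause of its other node. For each glued vertex of $X$, set aside the flow paths that use its remaining soft clause. A soft clause has two arcs, so at least $2(\ell+d)-2(|X|-q)\ge 2q+2d$ paths remain.

The fresh vertices have $4q$ soft arcs in total. Hence at most $2q$ paths use two or more of these arcs. This leaves at least $2d$ paths, each of which uses at most one soft arc of a fresh vertex, and otherwise uses soft arcs of vertices of $X$ only at owned nodes of marked vertices. We show that each such path $P$ has a useful piece. A vertex has at most four soft arcs, so this gives at least $d/2$ distinct vertices, each on a different path.

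Extend every piece of $P$ backwards to its entry. The extended pieces, mirrored where necessary, are arc-disjoint subpaths of $P$. Indeed, the only possible overlap would be an arc $\neg u_c^-\to v_{c'}^-$, and the network has no such arc. All other arcs of $P$ are hard, so by (I1) they never lead from a true literal to a false one. Since $P$ leads from $\top$ to $\bot$, some piece $Q$ has a true entry and a false exit; this property is the same for a subpath and for its mirror. Let $c$ be the label of $Q$.

If $Q$ has an anchor, then its entry is $u_c^+$ for the owned node $(u,c)$ that precedes it. Thus $u\in C_c$, and the anchor is clean by (I3).

The arc from the entry into $Q$ is hard, so the first vertex of $Q$ lies in $C_c\cup X$. The exit is false, so $Q$ is not contained in $C_c$. Therefore $Q$ meets $X$, and all vertices before its first vertex $x\in X$ lie in $C_c$. By the choice of $P$, the vertex $x$ is not glued.

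If $x$ is the last vertex of $Q$, then (a) holds. Otherwise the node $(x,c)$ is not owned, so $x$ is fresh. Any further vertex of $X$ in $Q$ then has an owned node, and hence is the last vertex of $Q$. So the vertices after $x$ that are not in $X$ all lie in one component of $G-X$. If they are live, then (a) holds. If they are dead, then (b) holds.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that the reduction rule is applied in a correct state. With probability at least $(t/(20k))^{4t}$, the new state is correct and at least $t$ vertices of $X$ advance.
\end{lemma}
\begin{proof}
Call a piece \emph{dangerous} if it meets $X$, or if it is the first piece of its run and consists of dead vertices. We first show that there are at most $8k$ dangerous pieces. The vertices of $X$ have at most $4k$ soft arcs, so at most $4k$ pieces meet $X$.

Consider a dangerous piece of the second kind, with first node $(v,c)$. As $v$ is dead, (I1) shows that $v$ is not glued and that $v_c^-$ is not a hard unit clause. So the entry is $u_c^+$ for a neighbour $u$ of $v$. The vertex $u$ is not live, so $u_c^+$ is false and is not preceded by $\top$. It is not preceded by a soft arc either, as runs are maximal. Hence $u$ is glued at $c$, and $u_c^+$ is preceded by $\neg u_{\bar c}^-$. By (I1) we have $u\in X$, so $\neg u_{\bar c}^-$ is false too. The only arc that can precede it is the soft arc $\neg u_{\bar c}^+\to\neg u_{\bar c}^-$. Each soft arc of a flow path plays this role for at most one piece. This bounds the number of pieces of the second kind by $4k$.

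Fix $t$ vertices and their useful pieces as in Lemma~\ref{lem:useful}, and call these pieces \emph{targets}. Consider the following event.
\begin{itemize}
\item For each target, useful for $x$ and with label $c$, no kept path uses the soft clause of $(x,c)$.
\item Each target has the tag \textsf{glue} if it satisfies (a), and \textsf{record} otherwise. Its anchor, if present, is trusted.
\item No other dangerous piece has a tag, and no unclean cell is trusted.
\end{itemize}
The first condition concerns at most $2t$ of the at most $4k$ flow paths. The anchors of targets are clean, so the conditions are compatible. There are at most $k$ unclean cells by (I2). The event therefore has probability at least
\[
\binom{4k}{2t}^{-1}p^{2t}(1-2p)^{9k}\ \ge\ \Bigl(\frac{t}{2ek}\Bigr)^{2t}\Bigl(\frac{t}{10k}\Bigr)^{2t}e^{-3.6t}\ \ge\ \Bigl(\frac{t}{20k}\Bigr)^{4t}.
\]

Assume that the event occurs. All targets are active. We claim that every other active piece $Q$ is clean. It is not dangerous, so it avoids $X$, and its vertices are all live or all dead. If they were dead, $Q$ would not be the first piece of its run. The preceding vertex would not be live, so the anchor of $Q$ would be unclean and hence not trusted. This proves the claim.

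Consequently no dead vertex is glued, and (I1) is preserved. The only new unclean cells come from targets satisfying (b), which gives (I3). Each of these cells makes a distinct fresh vertex non-fresh, which gives (I2). Finally, the vertex of each \textsf{glue} target becomes glued, and the vertex of each \textsf{record} target stops being fresh.
\end{proof}

\begin{theorem}\label{thm:bipedal}
There is a randomized polynomial-time algorithm that, given a bipedal instance with a solution of size at most $\ell\le k$, returns a solution of size less than $\ell+d$ with probability at least $(d/(80k))^{8k}$.
\end{theorem}
\begin{proof}
Apply the two rules until a solution is output. Give up if $f$ becomes infinite, or if the reduction rule would be applied more than $2k/t$ times.

Each vertex of $X$ advances at most twice. Suppose that every application of the reduction rule succeeds as in Lemma~\ref{lem:round}, and that every added unit clause is true. Then $f$ stays finite and there are at most $2k/t$ applications, so the algorithm outputs a solution.

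The branching rule adds at most $2(\ell+d)\le 4k$ clauses before the first reduction, and at most $2t$ after each reduction. This is at most $8k$ clauses in total. The probability of success is thus at least $2^{-8k}(t/(20k))^{8k}\ge(d/(80k))^{8k}$.
\end{proof}

\section{From \nmc to bipedal instances}\label{sec:bipedal}

Let $X$ be a fixed multicut of size at most $k$, and suppose that we are given a multicut $W_0$ of size at most $2k$. For $u,v\notin X$, write $u\sim v$ if they lie in the same component of $G-X$.

\begin{lemma}\label{lem:bipedal}
There is a randomized polynomial-time algorithm that, with probability $2^{-O(k)}$, finds a set $X_1\subseteq X$, a set $W\supseteq W_0\setminus X_1$ disjoint from $X$, and the partition of $W$ into $\sim$-classes, such that every component of $G-X_1-W$ is adjacent to at most two classes.
\end{lemma}

\begin{proof}
The algorithm asks questions of the form ``is $v\in X$?'' and ``is $u\sim v$?'', and answers them by tossing a fair coin. We show that it asks $O(k)$ questions when all answers are correct. It gives up after that many questions, or when a step cannot be carried out. From now on we assume that the answers are correct.

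\medskip\noindent\emph{The state.}
We maintain:
\begin{itemize}
\item a set $X_1\subseteq X$ of vertices that have been deleted from $G$;
\item a set $W$ of roots, disjoint from $X$ and partitioned into \emph{classes}, where roots in one class are $\sim$-equivalent;
\item a \emph{packing} $\cP$ of paths with disjoint interiors that avoid $W$, each joining two inequivalent roots.
\end{itemize}
Every path of $\cP$ contains an undeleted vertex of $X$, so $|X_1|+|\cP|\le k$. We start by asking which vertices of $W_0$ lie in $X$. These are deleted, and the others become singleton classes. The packing is initially empty.

To \emph{split} at an interior vertex $z$ of a path of $\cP$, ask whether $z\in X$. If so, delete $z$ and drop the path. Otherwise make $z$ a new singleton class, and replace the path by its two halves. For each half, ask whether its ends are equivalent; if they are, merge their classes and drop that half. At least one half is retained. If exactly one is retained, it joins the same two classes as the old path, and the number of classes is unchanged.

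The following steps are called \emph{gains}: a split that deletes $z$, a split that retains both halves, an increase of $|\cP|$ outside a split, and a merge of two classes outside a split. The quantity
\[
3|X_1|+2|\cP|-(\text{number of classes})
\]
lies between $-2k$ and $3k$, never decreases, and increases with each gain. Hence there are at most $5k$ gains.

\medskip\noindent\emph{Isolating a class.}
Suppose that a component $D$ of $G-W$ is adjacent to at least three classes. Consider only the paths of $\cP$ whose interior lies in $D$. Among the adjacent classes, let $A$ and $B$ be two that contain the most ends of these paths, and let $R$ be a third one. Classes keep these names as they grow. A path is \emph{own} if it has an end in $R$, and then we read it from that end. Otherwise it is \emph{foreign}.

We grow a set $I\subseteq D$, initially empty. Let $O$ be the set of undeleted vertices of $D$ outside $I\cup W$. An own path is \emph{open} if it meets $O$, and \emph{closed} otherwise. We maintain three properties: foreign paths avoid $I$; the vertices of an own path that lie in $I$ form an initial segment of its interior; and each vertex of $O$ with a neighbour in $I$ is the first vertex in $O$ of an open path.

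Form a network from $G[I\cup O\cup W]$ by removing the edges between $I$ and $W$ and identifying $R\cup I$ into a source. The sinks are the roots outside $R$ and the interior vertices of foreign paths. Sinks have infinite capacity, and the other vertices of $O$ have capacity $1$. The open paths define a flow in this network. We repeat the following step.

\emph{Case 1: the flow is not maximum.} Compute an augmenting path, and let $z$ be the sink where it ends. If $z$ is not a root, split at $z$; if this deletes $z$, the step ends. Now $z$ is a root outside $R$, and we ask whether it is equivalent to the roots of $R$.
\begin{itemize}
\item If it is, merge its class with $R$. If that class was $A$ or $B$, \emph{abort} the isolation.
\item If it is not, augment the flow. The new flow has the old first vertices and one additional first vertex, which is adjacent to $R$ by the third property. It ends in the old sinks and in $z$. Reattach the old initial segments in $I$, and use the resulting paths in place of the open paths. This increases $|\cP|$.
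\end{itemize}
In every outcome, Case 1 contains a gain.

\emph{Case 2: the flow is maximum.} Let $S$ be the furthest minimum cut, which consists of one vertex of $O$ on each open path. Add to $I$ all vertices of $O$ reachable from the source without passing through $S$. If $S=\emptyset$, \emph{finish} the isolation. Otherwise split at some $z\in S$. There are three outcomes.
\begin{itemize}
\item The split is a gain.
\item Only the second half is retained, so $z$ joins $R$. Since $S$ was furthest, the flow is no longer maximum, and the next step is in Case 1.
\item Only the first half is retained, and this path becomes closed. We call this a \emph{closing step}.
\end{itemize}

Both cases preserve the three properties. A closed path stays closed until the isolation ends. When an isolation finishes, there are no edges between $I$ and $O$, all paths in $I$ are own, and all paths in $O$ are foreign.

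We isolate classes as long as some component is adjacent to three of them. Since $D$ connects $R$ to $A$, each isolation contains a gain or a closing step. Each step asks $O(1)$ questions, so it remains to show that there are $O(k)$ closing steps overall.

\medskip\noindent\emph{Counting closing steps.}
For a component of $G-W$, count the ends of its paths that lie outside two classes, with the two classes chosen to minimize this count. Let $\Psi$ be the sum of the counts over all components. Initially $\Psi=0$. Merging classes or breaking a component into smaller ones does not increase $\Psi$.

During an isolation, let $w$ be the number of ends of paths in $D$ that lie outside $A\cup B$. At the start, $w$ equals the contribution of $D$ to $\Psi$. Each gain increases $w$ by at most $2$, and other steps do not increase it. Let $m$ be the number of own paths just before the isolation aborts or finishes. There were at most $m$ closing steps in this isolation.

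If it aborts, $R$ is merged into $A$ or $B$, and $w$ drops by $m$.

If it finishes, suppose that $h$ own paths end in $A\cup B$. The own paths contribute $2m-h$ to $w$. For the components inside $O$, keep the classes $A$ and $B$. For the components inside $I$, use $R$ and whichever of $A$ and $B$ contains more of those $h$ ends. The own paths then contribute at most $m-h/2$, a saving of at least $m-h/2\ge m/2$.

So an isolation with $g$ gains and $s$ closing steps increases $\Psi$ by at most $2g-s/2$. As $\Psi\ge0$ and there are at most $5k$ gains, there are at most $20k$ closing steps.

\medskip\noindent\emph{Completing the partition.}
Every component is now adjacent to at most two classes. Merge any two classes joined by an edge. While some component is adjacent to two classes and contains no path of $\cP$, ask whether these classes are equivalent. If so, merge them. If not, add to $\cP$ a path that joins them through the component. Each of these steps is a gain.

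In the end no edge joins two classes, and two classes adjacent to a common component are inequivalent. A path of $G-X$ between different classes would contain two consecutive roots from different classes, which is therefore impossible. Hence the classes are exactly the $\sim$-classes of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that a multicut $W_0$ of size at most $2k$ is given. Apply Lemma~\ref{lem:bipedal} and assume that it succeeds. Delete $X_1$ together with the pairs that meet it, and identify each class into a single root. The result is a bipedal instance with the solution $X\setminus X_1$. Conversely, any solution of this instance together with $X_1$ is a multicut of $G$. Theorem~\ref{thm:bipedal} with $\ell=k-|X_1|$ therefore yields a multicut of size less than $k+d$. The whole trial takes polynomial time and succeeds with probability $(2k/d)^{-O(k)}$. We can verify its output, so $(2k/d)^{O(k)}\log|V|$ trials reduce the failure probability below $1/(2|V|)$.

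To obtain $W_0$, insert the vertices of $G$ one at a time, each pair being inserted once both its ends are present. Every graph obtained in this way has a multicut of size at most $k$. The multicut found for the previous graph, together with the new vertex, is a multicut of size at most $k+d\le 2k$ and can serve as $W_0$. A union bound over the $|V|$ insertions completes the proof.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} also holds when some vertices, such as the terminals, cannot be deleted, and it holds for \emc.
\end{corollary}
\begin{proof}
Replace each undeletable vertex by a clique of $2k$ twins, and copy its pairs to all of them. A multicut of size less than $2k$ spares a twin in every clique, so it remains a multicut when all twins are removed from it. For \emc, subdivide every edge and make the original vertices undeletable.
\end{proof}

\section{Hardness of \emc parameterized above LP-relaxation}\label{sec:hard}

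The relaxation of Section~\ref{sec:alg} is not the natural one, and the natural one cannot serve as a lower bound to branch above. For \nmc this was shown in \cite{cppw}. We prove it for \emc.

The natural relaxation assigns nonnegative lengths to the edges so that every pair of $\cT$ is at distance at least $1$, and minimizes the total length. Denote its value by $LP(I)$. The gadgets below follow the NP-hardness proof of C\u{a}linescu, Fernandes and Reed \cite{cfr}; the new point is that they have no slack over the relaxation.

\begin{lemma}
\emc is NP-hard on trees, even when $k=LP(I)$.
\end{lemma}
\begin{proof}
Take a 3-CNF formula with $n$ variables and $m$ clauses, and start with a vertex $r$. For each literal $a$, attach a leaf $u_a$ to $r$. For each variable $x$, add the pair $\{u_x,u_{\neg x}\}$. For each clause $a_1\vee a_2\vee a_3$, create vertices $c,c_1,c_2,c_3$, edges $rc$, $rc_3$, $cc_1$, $cc_2$, and the pairs $\{c_1,c_2\}$ and $\{c,c_3\}$. The paths of these $k=n+2m$ pairs have two edges each and partition the edges of the tree. Finally, for each clause add the three pairs $\{c_i,u_{a_i}\}$.

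The $k$ edge-disjoint paths show that $LP(I)\ge k$. Length $1/2$ on every edge is feasible, so $LP(I)=k$.

A multicut of size $k$ takes exactly one edge from each of the $k$ paths. This separates exactly one of $u_x,u_{\neg x}$ from $r$, and we regard that literal as true. It also leaves exactly one of $c_1,c_2,c_3$ connected to $r$ in each clause, and any of the three can be chosen. The remaining pairs are all separated exactly when the chosen literal of each clause is true. So a multicut of size $k$ exists if and only if the formula is satisfiable.
\end{proof}

Hence \emc parameterized by $k-LP(I)$ is not in XP unless $\mathrm{P}=\mathrm{NP}$.

\section{Conclusions}\label{sec:concl}

We have shown that branching above a half-integral relaxation gives a single-exponential approximation scheme for \nmc, although the natural relaxation of the problem is of no use as a lower bound.

Whether \nmc can be solved exactly in $O^*(2^{O(k)})$ time remains open. In our proof the only source of a larger running time is the count in Lemma~\ref{lem:useful}. When $d$ is much smaller than $k$, almost every flow path may pass through exactly two fresh vertices, and a piece containing both need not be useful. A way to make progress on a constant fraction of such paths, with probability exponential in their number, would close the gap.

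It would also be interesting to know whether {\sc Directed Multiway Cut}, whose best known algorithm also rests on shadow removal \cite{chu}, admits a similar scheme.

\end{document}
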